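\documentclass[amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\iden}{\mathbbm{1}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Does almost no signalling force almost linear dynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For deterministic dynamics it does, in every dimension. Gisin's theorem derives the linearity of quantum evolutions from the impossibility of superluminal signalling. We prove that it is stable with universal constants. A map between the pure states of arbitrary Hilbert spaces that permits signalling with bias $\sigma$ is, uniformly in trace norm, either $C\sqrt{\sigma}$-close to a constant or $C\sigma$-close to a Wigner symmetry. Both rates are optimal. Cuesta and Wolf showed that Wigner's theorem has no such dimension-free stability, and our result identifies the obstruction: the distance of an almost-symmetry from the linear maps equals its signalling bias up to a universal factor. We also obtain dimension-free bounds for nonlinear Schr\"odinger equations and for maps that almost conserve entropy. If the outputs may be mixed, the dimension returns, and the optimal stability constant on $\comp^d$ is $\sqrt d$ up to logarithmic factors.
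\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

Two classical arguments explain why quantum states evolve linearly. Wigner's argument starts from the conservation of transition probabilities~\cite{Barg64}. Gisin's starts from causality~\cite{Gisin89,SBG}, and it is the standard objection to nonlinear modifications of quantum mechanics such as Weinberg's~\cite{Weinberg,Gisin90}. By measuring her half of an entangled state, Alice can prepare for Bob any ensemble of pure states that averages to his density operator~\cite{Gisin89,HJW}. If Bob's states then evolve under a map $f$ that separates two such ensembles, he can read off her choice. Write $\PP(\cH)$ for the pure states and $\cD(\cH)$ for the density operators on a Hilbert space $\cH$. Together with Davies' description of linear maps that preserve purity (Thm.~2.3.1 in~\cite{Davies}, see also~\cite{HouQi}), the argument gives:

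\begin{theorem}[Gisin, Davies]\label{th:gisin}
Let $f:\PP(\cH)\to\cD(\cK)$ be such that $\sum_ip_if(X_i)$ depends only on $\sum_ip_iX_i$ for all finite ensembles. Then $f$ extends to a linear map. If all values of $f$ are pure, then $f$ is constant or $f(X)=VXV^*$ for a linear or antilinear isometry $V:\cH\to\cK$.
\end{theorem}

Neither Wigner's hypothesis nor Gisin's can be checked with infinite precision, and the dimension of a many-body system or a field is exponentially large or infinite. One would therefore like to know whether either argument tolerates a small error \emph{independently of the dimension}.

Cuesta and Wolf~\cite{CW} raised this question for Wigner's theorem and found that the answer is negative. They studied \emph{almost-symmetries}, that is, maps with
\begin{equation}\label{eq:W}
|\Tr f(X)f(Y)-\Tr XY|\le\varepsilon\quad\text{for all }X,Y\in\PP(\cH).
\end{equation}
Such a map has a linear approximation relative to each single Hilbert-Schmidt observable. Yet for every $\varepsilon>0$ there is one, built from a logarithmic spiral in high dimension, whose distance from all linear maps is at least $1/3$. Their dimension-dependent upper bound was improved in~\cite{Cuesta}. More recently, Looi~\cite{Looi} obtained dimension-free stability for surjective approximate isometries of the whole cone of positive trace-class operators. For Gisin's theorem, bounds that relate signalling to nonlinearity are known for particular models, such as renormalized linear maps~\cite{BBJ}. We are not aware of a dimension-free bound for general maps.

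Our main result, Thm.~\ref{th:main}, is such a bound. Let $\sigma(f)$ be the largest bias with which Bob can guess Alice's choice, and let $\Delta(f)$ be the uniform trace-norm distance of $f$ from the linear maps. For every map between pure states,
\[
\sigma(f)\le\Delta(f)\le C\sqrt{\sigma(f)}
\]
with a universal constant $C$. Unless $f$ is nearly constant, the square root can be dropped and the approximation is a Wigner symmetry. No continuity, surjectivity or separability is assumed. In particular, an almost-symmetry is almost linear if and only if it is almost non-signalling. We also deduce a stable form of the thermodynamic argument for linearity, which goes back to Peres~\cite{Peres}.

The second part of the paper shows that determinism matters. For maps from $\PP(\comp^d)$ to $\cD(\comp^d)$, the largest possible ratio $\Delta/\sigma$ lies between $c\sqrt{d/\ln d}$ and $C\sqrt d\,(\ln d)^{3/2}$ (Thm.~\ref{th:mixed}).

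\section{Preliminaries}

Throughout, $\cH$ and $\cK$ are complex Hilbert spaces of dimension at least two. Scalar products are linear in the second argument, and $P_\psi:=\kb\psi\psi$. We write $\norm\cdot_1,\norm\cdot_2,\norm\cdot_\infty$ for the trace, Hilbert-Schmidt and operator norm. A \emph{contraction} is a linear operator with $\norm A_\infty\le1$, and a \emph{plane} is a two-dimensional subspace. The letters $C,c$ and the symbol $O(\cdot)$ refer to universal positive constants.

For $f:\PP(\cH)\to\cD(\cK)$ define
\begin{align*}
\sigma(f)&:=\sup\Big\{\tfrac12\Big\|\sum_ip_if(X_i)-\sum_jq_jf(Y_j)\Big\|_1\ :\ \sum_ip_iX_i=\sum_jq_jY_j\Big\},\\
\Delta(f)&:=\inf_T\sup_{X\in\PP(\cH)}\norm{f(X)-T(X)}_1 .
\end{align*}
The first supremum runs over pairs of finite ensembles of pure states. The infimum runs over real-linear maps from the Hermitian finite-rank operators on $\cH$ to the Hermitian trace class of $\cK$. By Helstrom's formula, $(1+\sigma(f))/2$ is the supremum of Bob's probability to guess a random bit of Alice in a single run.

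If $\sum_ic_iX_i=0$ with real $c_i$, then taking the trace gives $\sum_ic_i=0$. Hence $\sigma(f)$ is the best constant in
\begin{equation}\label{eq:rel}
\Big\|\sum_ic_if(X_i)\Big\|_1\le\sigma(f)\sum_i|c_i|\qquad\text{whenever }\sum_ic_iX_i=0 .
\end{equation}
This shows that $\sigma(f)\le\Delta(f)$.

We will use two standard duality arguments. The first says that $\sigma$ measures linear approximability for one observable at a time. It is the analogue for bounded observables of the weak approximation in~\cite{CW}.

\begin{lemma}[Weak approximation]\label{l:weak}
$\sigma(f)$ is the smallest $\varepsilon$ with the following property. For every Hermitian contraction $A$ on $\cK$ there is a bounded Hermitian $B$ on $\cH$ such that
\[
|\Tr Af(X)-\Tr BX|\le\varepsilon\quad\text{for all }X\in\PP(\cH).
\]
\end{lemma}
\begin{proof}
The property clearly implies Eq.~\eqref{eq:rel} with constant $\varepsilon$. Conversely, equip the finitely supported functions $a:\PP(\cH)\to\reals$ with the $\ell_1$-norm and set $\lambda(a):=\sum_Xa(X)\Tr Af(X)$. On the kernel of $a\mapsto\sum_Xa(X)X$ this functional has norm at most $\sigma(f)$. Let $\lambda'$ be a Hahn-Banach extension of that restriction. Then $\lambda-\lambda'$ descends to a functional on the Hermitian finite-rank operators. It is bounded on pure states, hence in trace norm, and so it has the form $X\mapsto\Tr BX$.
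\end{proof}

\begin{lemma}[From worst case to average case]\label{l:minimax}
Let $h$ map the unit sphere of a finite-dimensional normed space into a Hilbert space, and let $0\le D'<\inf_L\sup_x\norm{h(x)-Lx}$, where $L$ runs over linear maps. Then there is a finitely supported probability measure $\mu$ with
\[
\EE_{x\sim\mu}\norm{h(x)-Lx}^2\ge D'^2\quad\text{for all linear }L.
\]
If the linear maps form a space of real dimension $N<\infty$, then $\mu$ needs at most $N+1$ points.
\end{lemma}
\begin{proof}
The closed convex sets $\{L:\norm{h(x)-Lx}\le D'\}$ have empty intersection, and those belonging to a basis intersect in a weakly compact set. So finitely many of them, belonging to $x_1,\dots,x_n$, have empty intersection. By Helly's theorem we may take $n\le N+1$. The set of $t\in\reals^n$ for which some $L$ satisfies $\norm{h(x_i)-Lx_i}^2\le t_i$ for all $i$ is convex and closed under increasing coordinates. It does not contain $(D'^2,\dots,D'^2)$. A separating functional has non-negative coefficients, and after normalization these define $\mu$.
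\end{proof}

\section{Almost-causal deterministic evolutions are close to linear}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}[Dimension-free stability]\label{th:main}
There is a universal constant $C$ such that every map $f:\PP(\cH)\to\PP(\cK)$ has at least one of the following properties.
\begin{enumerate}[(i)]
\item $\norm{f(X)-f(Y)}_1\le C\sqrt{\sigma(f)}$ for all $X,Y\in\PP(\cH)$.
\item There is a linear or antilinear isometry $V:\cH\to\cK$ such that
\[
\norm{f(X)-VXV^*}_1\le C\sigma(f)\quad\text{for all }X\in\PP(\cH).
\]
\end{enumerate}
In particular, $\Delta(f)\le C\sqrt{\sigma(f)}$. Neither rate can be improved, even if arbitrary linear maps are admitted as approximations.
\end{theorem}

Here is the plan of the proof. We first look at subspaces of dimension at most three. This isolates alternative (i), and otherwise it replaces $f$ by a map $g$ between vectors that almost preserves scalar products. Next we show that $g$ is correlated with a linear map on \emph{random} inputs. Up to this point nothing distinguishes $g$ from the spiral map of~\cite{CW}. The key step is to apply Lemma~\ref{l:weak} to observables that rotate a given output into a random position. This turns the correlation into an approximation on \emph{all} inputs, but only for $d$ output coordinates at a time, where $d$ is the input dimension. A final lemma removes that restriction.

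Put $\varepsilon:=\sigma(f)$. For $\varepsilon=0$ the claim is Thm.~\ref{th:gisin}, and for $\varepsilon$ above a universal constant (i) is trivial. So we assume that $\varepsilon$ is positive and sufficiently small.

For a subspace $E\subseteq\cH$ of dimension two or three, let $T_E$ be the complex-linear map on the operators on $E$ that agrees with $f$ on a basis of pure states. For each of the two dimensions we use one fixed basis, carried over to $E$ by a unitary. Every $X\in\PP(E)$ then has uniformly bounded real coefficients, and Eq.~\eqref{eq:rel} gives
\begin{equation}\label{eq:TE}
\norm{T_E(X)-f(X)}_1=O(\varepsilon)\quad\text{for all }X\in\PP(E).
\end{equation}
The map $T_E$ preserves traces and Hermiticity.

\begin{lemma}[Two-level systems]\label{l:plane}
For every plane $E\subseteq\cH$, one of the following holds. Either $\norm{f(X)-f(Y)}_1=O(\sqrt\varepsilon)$ on $\PP(E)$, or there is a linear or antilinear isometry $V_E:E\to\cK$ with $\norm{f(X)-V_EXV_E^*}_1=O(\varepsilon)$ on $\PP(E)$.
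\end{lemma}
\begin{proof}
Write $\approx$ for equality up to $O(\varepsilon)$ in trace norm. The pure states on $E$ are $X_x=(\iden+x\cdot\vec\tau)/2$, with unit vectors $x\in\reals^3$ and Pauli matrices $\vec\tau$. Put $Y_x:=T_E(x\cdot\vec\tau)$, and let $R:=f(X_z)+f(X_{-z})$ for some fixed $z$. By Eq.~\eqref{eq:TE}, $f(X_{\pm x})\approx(R\pm Y_x)/2$.

Being a sum of two pure states, $R=(1+s)P_u+(1-s)P_v$ with orthonormal $u,v$ and $s\in[0,1]$. Let $\Pi:=P_u+P_v$. Since $f(X_{\pm x})$ are projections, $(R\pm Y_x)^2\approx2(R\pm Y_x)$. The sum and the difference of these two relations are
\begin{equation}\label{eq:evenodd}
Y_x^2\approx(1-s^2)\Pi,\qquad RY_x+Y_xR\approx2Y_x .
\end{equation}
The map $x\mapsto\ip u{Y_xv}$ from $\reals^3$ to $\comp$ is real-linear, so it vanishes at some unit vector $x$. For this $x$, the second relation applied to $v$ gives $\norm{(1+s-R)Y_xv}=O(\varepsilon)$. As $Y_xv\perp u$, and $1+s-R\ge2s$ on $u^\perp$, we obtain $s\norm{Y_xv}=O(\varepsilon)$. The first relation gives $\norm{Y_xv}^2=1-s^2+O(\varepsilon)$. Hence $1-s^2=O(\varepsilon)$ if $s\ge1/2$, and $s=O(\varepsilon)$ if $s<1/2$.

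In the first case, $\norm{Y_x}_\infty=O(\sqrt\varepsilon)$ for all unit $x$. Since $f(X)-f(Y)$ has rank at most two, the first alternative follows.

In the second case, $R\approx\Pi$, so that $\Pi^\perp Y_x+Y_x\Pi^\perp\approx0$ for all unit $x$. Looking at the blocks of this relation, we get $Y_x\approx\Pi Y_x\Pi$. As $Y_x$ is traceless, $Y_x\approx(Mx)\cdot\vec\tau\,'$ for a real $3\times3$ matrix $M$, where $\vec\tau\,'$ are Pauli matrices on the range of $\Pi$. Now Eq.~\eqref{eq:evenodd} gives $|Mx|^2=1+O(\varepsilon)$, so $M$ is $O(\varepsilon)$-close to an orthogonal matrix. Every orthogonal transformation of the Bloch sphere is implemented by a unitary or an antiunitary.
\end{proof}

Accordingly, we call a plane \emph{constant}, \emph{linear} or \emph{antilinear}. These cases can be told apart by Bargmann's invariant~\cite{Barg64}.

\begin{lemma}[Uniformity of the type]\label{l:type}
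All planes in $\cH$ have the same type.
\end{lemma}
\begin{proof}
Any two pure states lie in a plane, so Lemma~\ref{l:plane} gives
\[
\norm{f(X)-f(Y)}_1\le\norm{X-Y}_1+O(\sqrt\varepsilon)\quad\text{for all }X,Y\in\PP(\cH).
\]
For an orthonormal pair $e_1,e_2$, let $X_1,X_2,X_3$ be the states of $e_1$, $(e_1+e_2)/\sqrt2$ and $(e_1+ie_2)/\sqrt2$. Up to $O(\sqrt\varepsilon)$, the number $\Tr f(X_1)f(X_2)f(X_3)$ equals $1$, $(1+i)/4$ or $(1-i)/4$, according to the type of the plane spanned by the pair. By the above inequality, the type is a locally constant function of the pair. The set of orthonormal pairs is connected.
\end{proof}

If all planes are constant, alternative (i) of the theorem holds. If all are antilinear, we compose $f$ with a complex conjugation on $\cK$, which does not change $\sigma(f)$. From now on all planes are linear. We call a map $g$ \emph{homogeneous} if $g(\lambda\psi)=\lambda g(\psi)$ for all scalars $\lambda$.

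\begin{lemma}[Lift to vectors]\label{l:lift}
There are $\eta=O(\varepsilon)$ and a homogeneous norm-preserving map $g:\cH\to\cK$ such that, for unit vectors $\phi,\psi$,
\begin{enumerate}[(a)]
\item $\norm{f(P_\psi)-P_{g(\psi)}}_1\le\eta$ and $\norm{g(\phi)-g(\psi)}\le\norm{\phi-\psi}+\eta$;
\item $|\ip{g(\phi)}{g(\psi)}-\ip\phi\psi|\le\eta$;
\item for every contraction $A$ on $\cK$ there is a bounded operator $B$, independent of $\phi$ and $\psi$, with $|\ip{g(\phi)}{Ag(\psi)}-\ip\phi{B\psi}|\le\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix unit vectors $e,y$ with $f(P_e)=P_y$. For each plane $F\ni e$, choose the phase of $V_F$ so that $\ip y{V_Fe}\ge0$. Then $\norm{V_Fe-y}=O(\varepsilon)$. Define $g(\lambda e):=\lambda y$, and for $\psi\notin\comp e$ define $g(\psi):=V_F\psi$ with $F=\operatorname{span}\{e,\psi\}$. This map is homogeneous and norm-preserving, and it satisfies the first part of (a).

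Given $\phi,\psi$, take a subspace $E$ of dimension two or three that contains $e,\phi,\psi$. Define a linear map $W:E\to\cK$ by
\[
W\chi:=T_E(\kb\chi e)\,y .
\]
Let $\chi\in E$ be a unit vector and $F\subseteq E$ a plane containing $e$ and $\chi$. The linear maps $T_E$ and $V_F\cdot V_F^*$ agree up to $O(\varepsilon)$ on $\PP(F)$. By polarization they also do so at $\kb\chi e$. Thus $W\chi$ is $O(\varepsilon)$-close to $\ip{V_Fe}y\,V_F\chi$, and
\begin{equation}\label{eq:Wg}
\norm{W\chi-g(\chi)}=O(\varepsilon)\quad\text{for all unit }\chi\in E.
\end{equation}
In particular $\norm W_\infty\le1+O(\varepsilon)$, which gives the second part of (a).

For a Hermitian contraction $A$, take $B$ from Lemma~\ref{l:weak}. Then $\ip\chi{B\chi}=\ip{W\chi}{AW\chi}+O(\varepsilon)$ for all unit $\chi\in E$. Polarization and Eq.~\eqref{eq:Wg} give (c) for this $A$. A general contraction is split into its real and imaginary part. Statement (b) is the case $A=\iden$, where $B=\iden$ can be used.
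\end{proof}

In the next two lemmas, $E\subseteq\cH$ has finite dimension $d$. The map $g:E\to\cK$ is any homogeneous, norm-preserving \emph{Borel} map that satisfies (b) and (c) on $E$ with $0<\eta\le1/8$. Measurability will be arranged in the proof of the theorem.

\begin{lemma}[Correlation with a linear map]\label{l:corr}
There is a contraction $V:E\to\cK$ such that
\[
a:=\EE\,\ip{g(\phi)}{V\phi}\ge\tfrac12,
\]
where $\phi$ is uniformly distributed on the unit sphere of $E$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a complex Gaussian vector in $E$ with $\EE\kb\gamma\gamma=\iden/d$. Expand $g(\gamma)$ in Hermite polynomials and let $w_k$ be the squared $L^2$-norm of the part of degree $k$. Then $\sum_kw_k=1$, and only odd $k$ occur because $g$ is odd. The part of degree one is $M\gamma$ for a real-linear map $M$, which is complex-linear since $g(i\gamma)=ig(\gamma)$. Thus $w_1=\frac1d\Tr M^*M$.

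Let $\gamma'$ be a copy of $\gamma$ with correlation $1/2$. Mehler's formula~\cite{Janson} and (b) give
\[
\tfrac12-\eta\le\EE\,\ip{g(\gamma)}{g(\gamma')}=\sum_k2^{-k}w_k\le\tfrac12w_1+\tfrac18(1-w_1),
\]
so that $w_1\ge1-\frac83\eta$.

We also have to exclude that this weight comes from a few large singular values. Let $P$ be the spectral projection of $M^*M$ for the eigenvalues above one, and let $R:=\iden-2P$. The degree-one part of $g(\gamma)-g(R\gamma)$ is $2MP\gamma$. Using (b) again,
\[
\frac4d\Tr M^*MP\le\EE\norm{g(\gamma)-g(R\gamma)}^2\le\EE\norm{\gamma-R\gamma}^2+2\eta=\frac4d\Tr P+2\eta .
\]
That is, $\frac1d\Tr(M^*M-\iden)_+\le\eta/2$. Since $s\ge s^2-(s^2-1)_+$ for $s\ge0$, it follows that $\frac1d\Tr|M|\ge1-4\eta\ge\frac12$. Let $M=V|M|$ be the polar decomposition. By homogeneity,
\[
a=\EE\,\ip{g(\gamma)}{V\gamma}=\EE\,\ip{M\gamma}{V\gamma}=\tfrac1d\Tr|M|. \qedhere
\]
\end{proof}

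We now come to the key step, which uses (c) for observables of large rank. It is in the spirit of the self-correction of Blum, Luby and Rubinfeld~\cite{BLR} and of Kazhdan's averaging of approximate representations~\cite{Kazhdan}.

\begin{lemma}[Self-correction]\label{l:self}
For every orthogonal projection $Q$ on $\cK$ of rank at most $d$, there is a linear map $L:E\to\cK$ with
\[
\norm{Qg(\psi)-L\psi}\le4\eta\quad\text{for all unit }\psi\in E.
\]
\end{lemma}
\begin{proof}
Choose a partial isometry $J:\cK\to E$ with $J^*J=Q$, and take $V$ and $a$ from Lemma~\ref{l:corr}. For every unitary $U$ on $E$, the operator $VUJ$ is a contraction on $\cK$. By (c), there are operators $B_U$ on $E$ such that
\begin{equation}\label{eq:BU}
|\ip{g(\phi)}{VUJg(\psi)}-\ip\phi{B_U\psi}|\le2\eta\quad\text{for all unit }\phi,\psi\in E.
\end{equation}
The factor two allows us to apply (c) only on a finite $\eta$-net of unitaries. So $U\mapsto B_U$ can be chosen Borel with finitely many values.

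Fix unit vectors $\xi,\psi\in E$. We insert $\phi=U\xi$ into Eq.~\eqref{eq:BU} and average over the Haar measure. The unitaries $U$ and $U(2P_\xi-\iden)$ have the same distribution and yield the same $\phi$, and their mean is $\kb\phi\xi$. Therefore
\[
\EE\,\ip{g(U\xi)}{VUJg(\psi)}=\EE\,\ip{g(\phi)}{V\phi}\;\ip\xi{Jg(\psi)}=a\,\ip\xi{Jg(\psi)} .
\]
The second term in Eq.~\eqref{eq:BU} averages to $\ip\xi{\bar B\psi}$, where $\bar B:=\EE\,U^*B_U$ depends on neither $\xi$ nor $\psi$. Taking the supremum over $\xi$ gives $\norm{aJg(\psi)-\bar B\psi}\le2\eta$. Put $L:=a^{-1}J^*\bar B$.
\end{proof}

The values of $g$ may span far more than $d$ dimensions, so Lemma~\ref{l:self} is not yet sufficient. The next lemma is akin to Tomczak-Jaegermann's principle that few vectors suffice to compute $2$-summing norms~\cite{TJ}. Its proof borrows the leave-one-out analysis of ridge regression~\cite{Zhang}.

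\begin{lemma}[Few outputs suffice]\label{l:few}
Let $h$ be a bounded map from the unit sphere of $E\cong\comp^d$ to $\cK$, and let
\[
D(h):=\inf_L\sup_{\norm\psi=1}\norm{h(\psi)-L\psi}
\]
be its distance from the linear maps. If $D(Qh)\le\delta$ for all orthogonal projections $Q$ of rank at most $d$, then $D(h)\le20\delta$.
\end{lemma}
\begin{proof}
These infima are attained, by weak compactness. Subtracting a linear map from $h$ affects neither hypothesis nor claim. So we may assume $\norm{h(\psi)}\le D:=D(h)$ for all $\psi$, and $D>0$. Let $0\le D'<D$ and take $\mu$ from Lemma~\ref{l:minimax}. Draw $n:=16d$ independent samples $\psi_1,\dots,\psi_n$ from $\mu$, and write $h_i:=h(\psi_i)$.

The projection $Q$ onto the span of the $h_i$ is a sum of $16$ mutually orthogonal projections of rank at most $d$. By hypothesis and Pythagoras' theorem, there is a linear $L_0$ with $\norm{Qh(\psi)-L_0\psi}\le4\delta$ for all unit $\psi$. In particular, $\norm{h_i-L_0\psi_i}\le4\delta$ and $\norm{L_0}_2^2\le d(D+4\delta)^2$. Let $\hat L$ minimize the functional
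\[
L\mapsto\sum_{j=1}^n\norm{h_j-L\psi_j}^2+\norm L_2^2 ,
\]
and put $r_i:=h_i-\hat L\psi_i$. Comparison with $L_0$ yields
\begin{equation}\label{eq:train}
\sum_i\norm{r_i}^2\le16n\delta^2+d(D+4\delta)^2 .
\end{equation}

Let $\hat L_i$ minimize the same functional with the term $j=i$ omitted. With $G_i:=\iden+\sum_{j\ne i}P_{\psi_j}$, the normal equations read
\[
\hat L(G_i+P_{\psi_i})=\sum_j\kb{h_j}{\psi_j},\qquad \hat L_iG_i=\sum_{j\ne i}\kb{h_j}{\psi_j}.
\]
Their difference is $(\hat L-\hat L_i)G_i=\kb{r_i}{\psi_i}$. Hence
\[
h_i-\hat L_i\psi_i=\big(1+\ip{\psi_i}{G_i^{-1}\psi_i}\big)\,r_i ,
\]
and this vector has norm at most $2\norm{r_i}$. Since $\hat L_i$ is independent of $\psi_i$, the choice of $\mu$ and Eq.~\eqref{eq:train} imply
\[
D'^2\le\frac1n\sum_i\EE\big\|h_i-\hat L_i\psi_i\big\|^2\le64\delta^2+\frac14(D+4\delta)^2 .
\]
Letting $D'\to D$, we obtain $D\le8\delta+\frac12(D+4\delta)$, which is the claim.
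\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main}]
Let $g$ and $\eta>0$ be as in Lemma~\ref{l:lift}, and let $E\subseteq\cH$ be finite-dimensional. Choose a finite $\eta$-net $\{\chi_j\}$ in the unit sphere of $E$. For a unit vector $\psi\in E$, let $j$ be the first index that maximizes $|\ip{\chi_j}\psi|$, and let $\omega$ be the phase of $\ip{\chi_j}\psi$. Put $\tilde g(\psi):=\omega g(\chi_j)$ and extend homogeneously. Then $\tilde g$ is Borel and norm-preserving. By (a) it is $2\eta$-close to $g$ on the unit sphere of $E$, so it satisfies (b) and (c) there with constant $5\eta$.

Lemmas~\ref{l:self} and~\ref{l:few}, applied to $\tilde g$, provide a linear map $L_E:E\to\cK$ with
\[
\norm{g(\psi)-L_E\psi}\le402\,\eta\quad\text{for all unit }\psi\in E .
\]
Take an ultrafilter on the finite-dimensional subspaces that contains all the sets $\{E:E\supseteq E_0\}$, and let $L\psi$ be the weak limit of $L_E\psi$ along it. Then $L$ is linear, and the same estimate holds for all unit $\psi\in\cH$. Since $g$ preserves norms, the spectrum of $|L|$ lies within $402\eta$ of one. Hence $V:=L|L|^{-1}$ is an isometry with $\norm{g(\psi)-V\psi}\le804\eta$. Together with (a), this proves (ii).

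\emph{Optimality.} The rate in (ii) is optimal because $\Delta(f)\ge\sigma(f)$. For (i), let $0<\delta\le1/2$. By Thm.~3 of~\cite{CW}, for large $d$ there is a map $h:\PP(\comp^d)\to\PP(\comp^d)$ that satisfies Eq.~\eqref{eq:W} with $\varepsilon=\delta^2$ and has uniform operator-norm distance at least $1/3$ from every linear map. If $\sum_ic_iX_i=0$, then
\begin{equation}\label{eq:HS}
\Big\|\sum_ic_ih(X_i)\Big\|_2^2=\sum_{i,j}c_ic_j\big(\Tr h(X_i)h(X_j)-\Tr X_iX_j\big)\le\delta^2\Big(\sum_i|c_i|\Big)^2 .
\end{equation}
Regard $h(X)$ as a unit vector in the Hilbert-Schmidt space $\comp^{d\times d}$. Let $\cK:=\comp\Omega\oplus\comp^{d\times d}$ with a unit vector $\Omega$, and let $f(X)$ be the projection onto $\sqrt{1-\delta^2}\,\Omega+\delta h(X)$.

Consider the four blocks of $\sum_ic_if(X_i)$. The $\Omega\Omega$-entry vanishes because $\sum_ic_i=0$. The two off-diagonal blocks have trace norm at most $\delta^2\sum_i|c_i|$ each, by Eq.~\eqref{eq:HS}, and the last block trivially obeys the same bound. So $\sigma(f)\le3\delta^2$. On the other hand, the component of $f(X)\Omega$ in $\comp^{d\times d}$ is $\delta\sqrt{1-\delta^2}\,h(X)$. Therefore $\Delta(f)\ge\delta\sqrt{1-\delta^2}/3\ge\delta/4$.
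\end{proof}

We close the section with three consequences. For $f:\PP(\cH)\to\PP(\cH)$, let $\Delta_{\rm sym}(f)$ be the infimum of $\sup_X\norm{f(X)-VXV^*}_1$ over all linear and antilinear isometries $V$. The first consequence says exactly which almost-symmetries are almost linear.

\begin{corollary}[Almost-symmetries]\label{c:wigner}
If $f:\PP(\cH)\to\PP(\cH)$ satisfies Eq.~\eqref{eq:W} with $\varepsilon\le1/2$, then
\[
\sigma(f)\le\Delta(f)\le\Delta_{\rm sym}(f)\le C\sigma(f).
\]
\end{corollary}
\begin{proof}
Orthogonal states have images at distance at least $\sqrt2$. So alternative (i) of Thm.~\ref{th:main} forces $\sigma(f)\ge c$, and then the claim follows from $\Delta_{\rm sym}(f)\le2$.
\end{proof}

In view of Lemma~\ref{l:weak}, this is an exchange of quantifiers. If every bounded observable has its own linear approximation, then a single symmetry works for all of them. By~\cite{CW}, the corresponding statement for Hilbert-Schmidt observables is false.

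Wigner's hypothesis is equivalent to the conservation of the von Neumann entropy $S$ for all mixtures of two pure states. Admitting longer mixtures restores stability.

\begin{corollary}[Almost isentropic maps]
Suppose $f:\PP(\cH)\to\PP(\cH)$ satisfies
\[
\Big|S\Big(\sum_ip_if(X_i)\Big)-S\Big(\sum_ip_iX_i\Big)\Big|\le\varepsilon
\]
for all finite ensembles. Then $\Delta_{\rm sym}(f)\le C\sqrt\varepsilon$.
\end{corollary}
\begin{proof}
Let $\rho_0,\rho_1$ be the outputs for two ensembles with the same average $\rho$. Their mean $\bar\rho$ is the output for a third such ensemble. So $S(\rho_0)$, $S(\rho_1)$ and $S(\bar\rho)$ are all within $\varepsilon$ of $S(\rho)$. Pinsker's inequality for the relative entropies of $\rho_0$ and $\rho_1$ with respect to $\bar\rho$ gives
\[
\tfrac18\norm{\rho_0-\rho_1}_1^2\le S(\bar\rho)-\tfrac12S(\rho_0)-\tfrac12S(\rho_1)\le2\varepsilon .
\]
Thus $\sigma(f)\le2\sqrt\varepsilon$. We may assume that $\varepsilon$ is small. The equal mixture of the images of two orthogonal states has entropy at least $\ln2-\varepsilon$, so these images have distance at least one. This excludes alternative (i).
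\end{proof}

Finally, because the rate in (ii) is linear, the theorem passes to generators.

\begin{corollary}[Nonlinear Schr\"odinger equations]
Let $f_t$ be the flow of a $C^1$ vector field $\dot X=v(X)$ on $\PP(\comp^d)$, and let $\kappa:=\limsup_{t\downarrow0}\sigma(f_t)/t$ be its signalling rate. Then there is a Hermitian matrix $H$ with
\[
\norm{v(X)+i[H,X]}_1\le C\kappa\quad\text{for all }X\in\PP(\comp^d),
\]
where $C$ does not depend on $d$ or $v$.
\end{corollary}
\begin{proof}
Uniformly in $X$ we have $f_t(X)=X+tv(X)+o(t)$, so $\kappa<\infty$. For small $t$, Cor.~\ref{c:wigner} gives $V_t$ with $\norm{f_t(X)-V_tXV_t^*}_1\le C\kappa t+o(t)$. The map $V_t\cdot V_t^*$ moves each pure state by at most a fixed multiple of $t$. So $V_t$ is unitary, by Bargmann's invariant. Testing on superpositions of two eigenvectors shows that its eigenvalues differ by at most a fixed multiple of $t$. Up to a phase, therefore, $V_t=e^{-itH_t}$ with $H_t$ bounded as $t\to0$. Any limit point $H$ of the $H_t$ has the required property.
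\end{proof}

\section{Almost-causal stochastic evolutions far from linear}\label{sec:mixed}

The first assertion of Thm.~\ref{th:gisin} also covers evolutions with mixed outputs. For these no dimension-free bound exists, and we can determine the correct power of the dimension.

\begin{theorem}[Mixed outputs]\label{th:mixed}
\begin{enumerate}[(i)]
\item Every $f:\PP(\comp^d)\to\cD(\comp^d)$ satisfies $\Delta(f)\le C\sqrt d\,(\ln d)^{3/2}\,\sigma(f)$.
\item For all sufficiently large $d$ there is an $f:\PP(\comp^d)\to\cD(\comp^d)$ with
\[
\sigma(f)\le C\sqrt{\frac{\ln d}d}\qquad\text{and}\qquad\Delta(f)\ge c .
\]
\end{enumerate}
\end{theorem}

Part (i) combines the Gaussian argument behind Maurey's extension theorem~\cite{Maurey} with a dyadic estimate, following the approach of Kalton~\cite{Kalton} and Cuesta~\cite{Cuesta}. Part (ii) rests on a random construction, which we give first. Let $m$ be the largest power of two with $m\le d$, and put $N:=m^2-1$. Let $Z_1,\dots,Z_N$ be the non-identity Pauli matrices on a subspace $\comp^m\subseteq\comp^d$, extended by zero.

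\begin{lemma}[A random frame]\label{l:frame}
There is a universal $C_0\ge8$ such that for every $d\ge4$ there are unit vectors $u_1,\dots,u_N\in\comp^d$ with the following properties.
\begin{enumerate}[(a)]
\item $\big\|\sum_{i\in I}P_{u_i}\big\|_\infty\le C_0\big(1+|I|\frac{\ln d}d\big)$ for every set $I$ of indices.
\item $\Lambda(\phi):=\sum_i\big(|\ip{u_i}\phi|^2-\frac1d\big)Z_i$ satisfies $\norm{\Lambda(\phi)}_\infty\le C_0$ for all unit $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $u_i$ independently and uniformly. For a fixed unit vector $\phi$, the variables $\xi_i:=d|\ip{u_i}\phi|^2$ are independent with mean one, and
\begin{equation}\label{eq:tail}
\Pr[\xi_i>t]=(1-t/d)_+^{d-1}\le e^{-t/2}.
\end{equation}
Bernstein's inequality~\cite{Vershynin} gives, for $a\in\reals^N$,
\[
\Pr\Big[\Big|\sum_ia_i(\xi_i-1)\Big|>t\Big]\le2\exp\Big(-c\min\Big\{\frac{t^2}{\norm a_2^2},\frac t{\norm a_\infty}\Big\}\Big).
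\]
The unit sphere has a $1/4$-net of size at most $9^{2d}$, and the norm of a Hermitian form is at most twice its largest modulus on this net.

For (a), let $a$ be the indicator of $I$ and $t=C_1(d+|I|\ln d)$. The probability above is at most $2e^{-ct}$. There are at most $d^{2s}$ index sets of size $s$. For a large constant $C_1$, a union bound over the net and all $I$ leaves a failure probability below $1/4$.

For (b), let $v\in\comp^m$ be a unit vector and $a_i:=\ip v{Z_iv}$. Then $\norm a_\infty\le1$ and $\norm a_2^2=m-1\le d$, and $d\,\ip v{\Lambda(\phi)v}=\sum_ia_i(\xi_i-1)$. This expression is a Hermitian form in each of $v$ and $\phi$. With $t=C_1d$, a union bound over two nets again leaves a failure probability below $1/4$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:mixed}]
We start with (ii). Put $b:=C_0(\ln d)/d$ and $\theta_i(\psi):=(|\ip{u_i}\psi|^2-b)_+$. Applying Lemma~\ref{l:frame}(a) to $I=\{i:\theta_i(\psi)>0\}$ gives $\sum_i\theta_i(\psi)\le C_0$. So, with $\Pi$ the projection onto $\comp^m$,
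\[
f(P_\psi):=\frac1m\Big(\Pi+\frac1{C_0}\sum_i\theta_i(\psi)Z_i\Big)
\]
is a density operator.

Let $A$ be a Hermitian contraction and $y_i:=\frac1m\Tr AZ_i$. Then $\sum_iy_i^2\le1$. Hence the set $I:=\{i:|y_i|>\sqrt b\}$ satisfies $\sum_{i\in I}|y_i|\le1/\sqrt b$. Define
\[
B:=\frac{\Tr A\Pi}m\,\iden+\frac1{C_0}\sum_{i\in I}y_iP_{u_i}.
\]
Since $\theta_i(\psi)$ differs from $|\ip{u_i}\psi|^2$ by at most $b$,
\[
|\Tr Af(P_\psi)-\Tr BP_\psi|\le\frac1{C_0}\Big(b\sum_{i\in I}|y_i|+\sqrt b\sum_{i\notin I}\theta_i(\psi)\Big)\le2\sqrt b .
\]
By Lemma~\ref{l:weak}, $\sigma(f)\le2\sqrt b$.

For the lower bound on $\Delta(f)$, let $\phi$ be uniformly distributed on the unit sphere. From $\EE\,|\ip u\phi|^2P_\phi=(\iden+P_u)/(d(d+1))$ we get
\[
P_u=\EE\Big[\Big(1+d(d+1)\big(|\ip u\phi|^2-\tfrac1d\big)\Big)P_\phi\Big].
\]
Put $W(\phi):=\frac1N\big(\sum_iZ_i+d(d+1)\Lambda(\phi)\big)$. It follows that the functional
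\[
w(F):=\frac1N\sum_i\Tr Z_iF(P_{u_i})-\EE\,\Tr W(\phi)F(P_\phi)
\]
vanishes on every linear map $F$. By Lemma~\ref{l:frame}(b), $\norm{W(\phi)}_\infty=O(1)$, and so $|w(f)|=O(\Delta(f))$.

For large $d$, the first term of $w(f)$ equals $(1-b)/C_0$. In the second term, $\Tr W(\phi)\Pi=0$, so only those $\phi$ contribute for which some $\theta_i(\phi)$ is positive. By Eq.~\eqref{eq:tail} they have probability at most $Nd^{-C_0/2}\le d^{-2}$. Thus $w(f)\ge1/(2C_0)$ for large $d$, which proves (ii).

\emph{Part (i).} We may assume $\varepsilon:=2\sigma(f)>0$. By Lemma~\ref{l:weak} there is a map $\Phi$ on the Hermitian matrices with
\begin{equation}\label{eq:Phi}
|\Tr Af(X)-\Tr\Phi(A)X|\le\varepsilon\norm A_\infty\quad\text{for all }X\in\PP(\comp^d).
\end{equation}
Using a finite net, as before, we can choose $\Phi$ Borel and homogeneous over $\reals$. Eq.~\eqref{eq:Phi} bounds the additivity defect of $\Phi$ in operator norm, and hence
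\begin{equation}\label{eq:quasi}
\norm{\Phi(A+A')-\Phi(A)-\Phi(A')}_2\le2\varepsilon\sqrt d\,\big(\norm A_\infty+\norm{A'}_\infty\big).
\end{equation}
Let $D:=\inf_L\sup_{\norm A_\infty=1}\norm{\Phi(A)-L(A)}_2$, with $L$ real-linear. Choosing $T$ as the adjoint of $L$ shows that $\Delta(f)\le\varepsilon+D$. It remains to bound $D$.

Let $0\le D'<D$. We apply Lemma~\ref{l:minimax}, absorb the square roots of the weights into the matrices, and pad with zeros. This gives $A_1,\dots,A_n$ with $n=2^k\le2d^4$ and $\sum_i\norm{A_i}_\infty^2=1$, such that $\sum_i\norm{\Phi(A_i)-L(A_i)}_2^2\ge D'^2$ for all $L$. With independent standard real Gaussians $\gamma_i$, put
\[
G_I:=\sum_{i\in I}\gamma_iA_i,\qquad G:=G_{\{1,\dots,n\}},\qquad Y:=\sum_i\gamma_i\Phi(A_i).
\]
Since $G$ and $Y$ are jointly Gaussian and centered, the best mean-square predictor of $Y$ from $G$ is a linear function $L(G)$. Therefore
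\[
D'^2\le\EE\norm{Y-L(G)}_2^2\le\EE\norm{Y-\Phi(G)}_2^2 .
\]
For a dyadic interval $I$ with halves $I',I''$, let $R_I:=\Phi(G_I)-\Phi(G_{I'})-\Phi(G_{I''})$. Then $\Phi(G)-Y$ is the sum of the $R_I$ over all $k$ levels. The bound $\EE\norm{G_I}_\infty^2\le C\ln d\sum_{i\in I}\norm{A_i}_\infty^2$ for matrix Gaussian series~\cite{Tropp}, combined with Eq.~\eqref{eq:quasi}, gives
\[
\EE\norm{R_I}_2^2\le C\varepsilon^2d\ln d\sum_{i\in I}\norm{A_i}_\infty^2 .
\]
Within one level the $R_I$ are independent, and they are centered because $\Phi$ is odd. So each level contributes at most $C\varepsilon\sqrt{d\ln d}$ to the $L^2$-norm of $\Phi(G)-Y$. As $k=O(\ln d)$, we conclude that $D\le C\varepsilon\sqrt d\,(\ln d)^{3/2}$.
\end{proof}

\section{Discussion}

For reversible dynamics, the hypotheses of Wigner and Gisin are equivalent when they hold exactly. Thm.~\ref{th:main} shows that they part ways once errors are allowed, and that it is causality which keeps the dynamics linear in high dimension.

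The theorem cannot be obtained from tests with a bounded amount of entanglement. Suppose that $f$ satisfies Eq.~\eqref{eq:W}, and that Alice and Bob share a state of Schmidt rank $k$. In Eq.~\eqref{eq:rel} it then suffices to consider minimal linear relations among the $X_i$, and these have at most $k^2+1$ terms. By the estimate in Eq.~\eqref{eq:HS}, the bias is at most $\sqrt{(k^2+1)\varepsilon}$. The spiral maps of~\cite{CW} thus pass every test of fixed Schmidt rank as $\varepsilon\to0$. Nevertheless, by Cor.~\ref{c:wigner}, they allow signalling with a bias bounded below by a universal constant.

Like Gisin's argument, ours keeps the usual rules for measurement and remote state preparation. It makes no claim about nonlinear theories that change these rules. Nor does it address the best dimension dependence under Eq.~\eqref{eq:W} alone.

Two questions remain. One is the exact power of the logarithm in Thm.~\ref{th:mixed}. The other concerns the range between our two theorems, since the example in Sec.~\ref{sec:mixed} has highly mixed outputs. Is there a dimension-free bound for all evolutions whose outputs have bounded rank, or bounded entropy?

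\end{document}
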